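\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks=true]{hyperref}
\usepackage[margin=0.9in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\D}{\mathrm{D}_x}
\newcommand{\p}{\partial}
\newcommand{\A}{\mathcal A}
\newcommand{\hA}{\hat{\mathcal A}}
\newcommand{\h}{\mathfrak h}
\newcommand{\g}{\mathfrak g}
\newcommand{\n}{\mathfrak n}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fs}{\mathfrak s}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\wt}{wt}
\allowdisplaybreaks[3]

\begin{document}

\title{Compatible pairs of Hamiltonian operators\\
of the first and arbitrary orders:\\ rigidity beyond order three}
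\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We solve the compatibility conditions between a first-order weakly nonlocal
Hamiltonian operator and a non-degenerate homogeneous Hamiltonian operator of
any order $k\geq3$. Both operators are given by closed formulas in terms of a
finite-dimensional $\mathbb Z_{k-1}$-graded Lie algebra. For $k\geq4$ this
algebra is always solvable, and the eigenvalues of one leading coefficient with
respect to the other are $(k-1)$-th powers of affine functions. As a
consequence, every bi-Hamiltonian structure of KdV-type of order $k\geq4$ has
constant eigenvalues. For $k\geq 4$ we also find a normal form of all pairs with
simple non-zero spectrum, which is completely explicit in the absence of
resonances.
\end{abstract}

\tableofcontents

\section{Introduction: the problem and the main results}

Magri's scheme \cite{Magri} produces an integrable hierarchy out of two
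compatible Hamiltonian operators. In many classical cases these operators are
sums of pieces that are homogeneous in the sense of Dubrovin and
Novikov~\cite{DN}. Two patterns have been singled out:
\begin{itemize}
\item pairs of KdV-type \cite{LSV}, $A_1=P_1+R$ and $A_2=P_2$, where $P_1$,
  $P_2$ have order one, $R$ has order $k$, and the three operators are mutually
  compatible;
\item pairs of WDVV-type \cite{OV}, $A_1=R$ and $A_2=P$, where $P$ has order one
  and $R$ has order $k$.
\end{itemize}
Both lead to the same problem. Given a local homogeneous operator
$R=f\D^k+\cdots$ with $\det f\neq0$, one has to describe the operators of
Ferapontov type \cite{Fer}
\begin{equation}\label{P}
P^{ij}=g^{ij}\D+\Gamma^{ij}_su^s_x+c^{\alpha\beta}S^i_\alpha\D^{-1}S^j_\beta,
\qquad S^i_\alpha=w^i_{\alpha s}(u)u^s_x,\qquad i,j=1,\dots,n,
\end{equation}
that are compatible with it.

The case of constant $R$ of order two or three was studied in \cite{BKM,LV24}.
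For a general third-order operator, Lorenzoni, Opanasenko and Vitolo \cite{LOV1}
computed the Schouten bracket $[P,R]$, reduced its vanishing to algebraic
equations, and obtained the Structure Formula
\begin{equation}\label{SF}
g^{ij}=\psi^i_\gamma Z^{\gamma j}+\psi^j_\gamma Z^{\gamma i}
-c^{\alpha\beta}w^i_\alpha w^j_\beta ,\qquad
w^i_\alpha=\psi^i_\gamma Z^\gamma_\alpha .
\end{equation}
Here $(\psi^i_\gamma)$ is the inverse of a matrix of affine functions, and the
$Z$'s are affine. In \cite{LOV2} the same authors treated $k=2$, removed a
redundant condition for $k=3$, and proved invariance under projective reciprocal
transformations. These works start from the explicit Hamiltonian conditions for
$R$ in orders two and three. In higher orders, Casati and Vitolo \cite{CV}
recently proved Mokhov's conjecture that $R=\D\circ\tilde R\circ\D$ in suitable
coordinates, called Doyle--Pot\"emin coordinates. To our knowledge, compatibility
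with \eqref{P} has not been described for any $k\geq4$ with $n$ arbitrary.

We treat all orders $k\geq3$ at once, and find that the orders $k\geq4$ behave
very differently from the order three. Our results are local, and $g$ may be
degenerate unless otherwise stated.
\begin{enumerate}
\item Compatible pairs $(P,R)$ correspond bijectively to finite-dimensional
  algebraic data, whose main ingredient is a $\mathbb Z_{k-1}$-graded Lie algebra
  $\h$ (Theorem~\ref{th:main}). The Structure Formula \eqref{SF}, and the
  commutativity of the systems of conservation laws that enter it, hold in every
  order (Corollary~\ref{cor:structure}).
\item For $k\geq4$ the algebra $\h$ is solvable, and in Doyle--Pot\"emin
  coordinates
  \[
  \det(\lambda-gf^{-1})=\prod_{i=1}^n\big(\lambda-\ell_i(u)^{k-1}\big)
  \]
  with affine functions $\ell_i$. Moreover, $R$ determines $\det g$ up to a
  constant factor (Theorem~\ref{th:rigid}).
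\item For $k\geq4$ and $\det g_2\neq0$, the roots of $\det(g_1-\lambda g_2)=0$
  are constant for every pair of KdV-type (Corollary~\ref{cor:trio}). This holds
  for any number of components and any nonlocal tails. The KdV equation shows
  that the bound on $k$ is sharp.
\item For $k\geq4$, every pair for which $gf^{-1}$ has simple non-zero
  eigenvalues comes from a nilpotent Lie algebra (Theorem~\ref{th:normal}).
  In the non-resonant case it is given by an explicit matrix formula
  (Corollary~\ref{cor:nonres}). For odd $k$ and real eigenvalues, the free data
  are $n$ affine functions and two constant diagonal matrices.
\end{enumerate}

Our method does not expand the Schouten bracket. We use odd variables, extended
to weakly nonlocal operators as in \cite{CLV,LV20}. Carlet and Casati \cite{CC}
extracted flat connections from the differential of a local homogeneous bracket
in this formalism, and Step~2 of our proof of Theorem~\ref{th:main} develops that
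idea. The formulas for $P$ and $R$ are a Dirac reduction of a current algebra, in
the spirit of \cite{DS}. The idea of attaching a finite-dimensional Lie algebra
to a nonlinear bracket goes back to work on $W$-algebras \cite{BW,FOT}.

Section~\ref{sec:prelim} fixes the formalism and Section~\ref{sec:cond} solves
the compatibility conditions. Section~\ref{sec:rigid} deals with $k\geq4$, and
Section~\ref{sec:ex} contains examples. One lemma on the Schouten bracket is
proved in the Appendix.

\section{Hamiltonian operators and their compatibility}\label{sec:prelim}

\subsection{The two classes of operators}

The dependent variables range over a ball $M\subset\mathbb R^n$, which we shrink
when necessary. Let $\A$ be the algebra of differential polynomials with
coefficients in $C^\infty(M)$. It is graded by $\deg u_{(s)}=s$, where
$u_{(s)}=\D^su$. Throughout the paper
\[
k\geq3,\qquad m=k-1,\qquad R=\sum_{s=0}^ka_s\D^s,\qquad \deg a_s=k-s,\qquad
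a_k=f,\quad\det f\neq0 .
\]
The operator $P$ is as in \eqref{P}, with $c$ constant and symmetric. Its tail
depends only on the tensor $c^{\alpha\beta}S_\alpha\otimes S_\beta$. Hence it can
be written in \emph{reduced form}, with $c$ non-degenerate and the $S_\alpha$
linearly independent over $\mathbb R$. We call $(P,R)$ a \emph{compatible pair of
order $k$} if both operators are skew-adjoint and $[R,R]=[P,R]=[P,P]=0$.

\subsection{The Schouten bracket in odd variables}

Let $\hA$ be obtained from $\A$ by adjoining odd variables $\theta_i$, their
derivatives $\theta_{i(s)}$, and odd variables $\varphi_\alpha$ with
\[
\D\varphi_\alpha=S_\alpha\cdot\theta,\qquad \deg\theta_{(s)}=s,\qquad
\deg\varphi_\alpha=0 .
\]
A dot denotes the pairing of vectors and covectors, and $\simeq$ denotes equality
modulo total derivatives.

\begin{lemma}\label{lem:const}
(a) If a vector $F$ with entries in $\A$ satisfies $\D F=K(u)F$, where the matrix
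$K$ depends on $u$ only, then $F$ is constant.

(b) If the $S_\alpha$ are linearly independent, the kernel of $\D$ in $\hA$ is
$\mathbb R$.
\end{lemma}
\begin{proof}
(a) If $u_{(s)}$, $s\geq0$, is the highest jet variable in $F$, then $\D F$
depends on $u_{(s+1)}$ while $KF$ does not.

(b) Let $\D F=0$. The same argument shows that $F$ contains no $\theta_{(s)}$ with
$s\geq0$ and no $u_{(s)}$ with $s\geq1$. The $\theta$-free part of $\D F=0$ then
shows that $F$ does not depend on $u$. The remaining part is
$S_\alpha\,\p F/\p\varphi_\alpha=0$, so $F$ is constant.
\end{proof}

Let $\Pi=R+P$ be skew-adjoint, with local part $\Pi_0$. Put
\[
\mathcal S=\tfrac12\theta\cdot\Pi_0\theta
+c^{\alpha\beta}(S_\alpha\cdot\theta)\varphi_\beta,\qquad
X=\frac{\delta\mathcal S}{\delta\theta}
=\Pi_0\theta+c^{\alpha\beta}S_\alpha\varphi_\beta=\Pi\theta,\qquad
Y=\frac{\delta\mathcal S}{\delta u},
\]
where $\varphi$ is treated as a given function of $x$ in the variational
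derivatives. Up to a non-zero factor, the three-vector $[\Pi,\Pi]$ is the class of
$T=X\cdot Y$ modulo total derivatives \cite{CLV,LV20}. The components of $T$ of
degrees $2k$, $k+1$ and $2$ represent $[R,R]$, $[P,R]$ and $[P,P]$. Therefore
\emph{$(P,R)$ is a compatible pair if and only if $T\simeq0$}.

This condition does not depend on how the tail is written. Indeed, linear
relations among the $S_\alpha$ can be imposed on the $\varphi_\alpha$ too. If a
primitive of $T$ still involves superfluous $\varphi$'s, its terms of highest
order in them have constant coefficients by Lemma~\ref{lem:const}(b). Such terms
have degree $0$, and cannot occur in a primitive without a component of degree
$0$.

The next lemma extends a standard criterion for local operators. It is proved in
the Appendix.

\begin{lemma}\label{lem:Q}
(a) If the tail is reduced and $T\simeq0$, there is an odd derivation $Q$ of
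$\hA$, commuting with $\D$, such that $Qu=X$, $Q\theta=Y$ and $Q^2=0$.

(b) If some odd derivation $Q$ of $\hA$ commutes with $\D$ and satisfies $Qu=X$,
$QX=0$ and $Q\theta\cdot X\simeq0$, then $T\simeq0$.
\end{lemma}

\section{Conditions of compatibility in every order}\label{sec:cond}

\subsection{The algebraic data}

We label the elements of $\mathbb Z_m$ by $1,\dots,m$.

\begin{definition}\label{def}
An \emph{admissible quadruple} $(\h,\la\,,\ra,\omega,V)$ of order $k$ consists of
\begin{enumerate}
\item a finite-dimensional real graded Lie algebra
  $\h=\bigoplus_{j\in\mathbb Z_m}\h_j$ with $\dim\h_j=n$ for $j\neq1$;
\item a non-degenerate invariant symmetric form with $\la\h_i,\h_j\ra=0$ unless
  $i+j=2$ in $\mathbb Z_m$;
\item a skew-symmetric derivation $\omega$ with $\omega\h_j\subset\h_{j+1}$;
\item an isotropic subspace $V\subset\h_1$, with basis $e_1,\dots,e_n$, such that
  $\det\la e_i,\omega^me_j\ra\neq0$.
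\end{enumerate}
\end{definition}

For $u=u^ie_i\in V$ we set
\[
\Lambda(u)=\omega+\ad u,
\]
and we define linear maps, affine in $u$, by
\[
\psi_1=\Lambda\colon V\to\h_2,\qquad
\psi_j=\Lambda\colon\h_j\to\h_{j+1}\ \ (2\leq j<m),\qquad
\psi_m\colon\h_m\to V^*,\ \ z\mapsto\la\Lambda z,\cdot\ra .
\]
Their product has the matrix $\la e_i,\Lambda^me_j\ra$, so all of them are
invertible on a ball $M\subset V$ centred at $0$. Since $\Lambda$ is skew, the
adjoint of $\psi_j$ is $-\psi_{m+1-j}$. Each $y\in\h_1$ defines a vector of fluxes
\[
w_y(u)=\psi_1^{-1}\Lambda y\in V .
\]
With dual bases $y_a$, $y^a$ of $\h_1$, we introduce the skew-adjoint operators
\begin{equation}\label{RP}
R=(-1)^m\,\D\psi_1^{-1}\D\psi_2^{-1}\cdots\D\psi_m^{-1}\D,\qquad
P=-\sum_a\D\,w_{y_a}\D^{-1}w_{y^a}^\top\,\D .
\end{equation}

To see that $P$ has the form \eqref{P}, choose a basis $e_i,e^i,n_\alpha$ of
$\h_1$ such that the $e^i$ span an isotropic subspace,
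$\la e^i,e_j\ra=\delta^i_j$, and the $n_\alpha$ are orthogonal to all $e_i$, $e^i$.
Let $(c^{\alpha\beta})$ be the inverse of $(\la n_\alpha,n_\beta\ra)$, and put
$r^{ij}=-w^i_{e^j}$, $w_\alpha=w_{n_\alpha}$. Since $w_{e_i}=e_i$, we get
$P=\D r+r^\top\D-c^{\alpha\beta}\D w_\alpha\D^{-1}w_\beta^\top\D$, that is,
\begin{equation}\label{coef}
g^{ij}=r^{ij}+r^{ji}-c^{\alpha\beta}w^i_\alpha w^j_\beta,\qquad
\Gamma^{ij}_s=r^{ij}_{,s}-c^{\alpha\beta}w^i_{\alpha,s}w^j_\beta,\qquad
S_\alpha=(w_\alpha)_x .
\end{equation}

Let $\h'$ be the smallest subspace of $\h$ that contains $V$ and is stable under
all $\Lambda(u)$. We call the quadruple \emph{minimal} if $\h'=\h$. The next two
statements use the skew-symmetry of $\Lambda(u)$, but not the invariance of the
form under all of $\h$.

\begin{lemma}\label{lem:min}
The space $\h'^\perp$ consists of the $y\in\h_1\cap V^\perp$ that are killed by
all $\Lambda(u)$. The quadruple is minimal if and only if the $(w_\alpha)_x$ are
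linearly independent.
\end{lemma}
\begin{proof}
The space $\h'$ contains every $\h_j$ with $j\neq1$, so
$\h'^\perp\subset\h_1\cap V^\perp$. As $\h'^\perp$ is stable under $\Lambda$, we
have $\Lambda\h'^\perp\subset\h_1\cap\h_2=0$. Conversely, an element of $V^\perp$
killed by all $\Lambda(u)$ is orthogonal to $\h'$. Finally,
$y=a^\alpha n_\alpha-v$ with $v\in V$ is killed by all $\Lambda(u)$ if and only if
$a^\alpha w_\alpha=v$ identically.
\end{proof}

\subsection{The linear system}

Let $\Xi=\sum\Xi_j$ and $X$ take values in $\h$ and $V$ respectively, with
components in a differential algebra containing $\A$. Put
$\theta_i=\la e_i,\Xi\ra$ and
$\varphi_\alpha=w_\alpha\cdot\theta-\la n_\alpha,\Xi\ra$. Then
\begin{equation}\label{Xi1}
\Xi_1=\theta_ie^i+c^{\alpha\beta}(w_\beta\cdot\theta-\varphi_\beta)n_\alpha+p,
\qquad p\in V .
\end{equation}

\begin{proposition}\label{prop:lin}
The equation
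\begin{equation}\label{lin}
\D\Xi+\Lambda\Xi=X
\end{equation}
is equivalent to the system
\begin{subequations}\label{sol}
\begin{gather}
\Xi_m=-\psi_m^{-1}\D\theta,\qquad \Xi_j=-\psi_j^{-1}\D\Xi_{j+1}\quad(2\leq j<m),
\label{sola}\\
p=-\psi_1^{-1}\D\Xi_2+r\theta
-c^{\alpha\beta}w_\alpha(w_\beta\cdot\theta-\varphi_\beta),\label{solb}\\
\D\varphi_\alpha=(w_\alpha)_x\cdot\theta,\qquad X=(R+P)\theta,\label{solc}
\end{gather}
\end{subequations}
where $R$, $P$ are given by \eqref{RP}, and $\varphi_\alpha$ stands for
$\D^{-1}((w_\alpha)_x\cdot\theta)$ in $P\theta$.
\end{proposition}
\begin{proof}
The components of \eqref{lin} in $\h_3,\dots,\h_m$, together with its pairing with
$V$, are \eqref{sola}. The component in $\h_2$, multiplied by $\psi_1^{-1}$, is
\eqref{solb}. For $y\in\h_1$ we have $\Lambda y=\Lambda w_y$, hence
\begin{equation}\label{adj}
\la y,\Lambda z\ra=\la w_y,\Lambda z\ra=w_y\cdot\psi_mz,\qquad z\in\h_m .
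\end{equation}
In particular $\la y,\Lambda\Xi_m\ra=-w_y\cdot\D\theta$. The pairing of
\eqref{lin} with $n_\alpha$ is therefore
$\D\la n_\alpha,\Xi\ra=w_\alpha\cdot\D\theta$, which is the first equation in
\eqref{solc}. The pairing with $e^i$ gives $X=\D p+r^\top\D\theta$, which is the
second one.
\end{proof}

\subsection{The general solution}

\begin{theorem}\label{th:main}
Let $k\geq3$.
\begin{enumerate}
\item For every admissible quadruple, \eqref{RP} is a compatible pair.
\item Near any point, every compatible pair of order $k$ is brought to the form
  \eqref{RP}, with a minimal quadruple, by a change of the dependent variables
  that sends this point to $0$.
\item This minimal quadruple is unique up to isomorphism.
\end{enumerate}
\end{theorem}

Thus the Hamiltonian property of both operators and their compatibility are
together equivalent to the algebraic conditions of Definition~\ref{def}. The form
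of $R$ in \eqref{RP} shows that $u^i$ are Doyle--Pot\"emin coordinates.

\begin{proof}[Proof of part 1]
Construct $\hA$ with $S_\alpha=(w_\alpha)_x$, and define $\Xi$ by \eqref{Xi1},
\eqref{sola}, \eqref{solb}. Then \eqref{lin} holds with $X=\Pi\theta$. The
quantities
\[
\theta,\quad\la n_\alpha,\Xi\ra,\quad\Xi_m,\ \dots,\ \Xi_2,\quad p,\quad
X,\ \D X,\ \dots
\]
depend on $\theta,\varphi,\theta_{(1)},\theta_{(2)},\dots$ in a triangular and
invertible way. So the components of $\Xi$ and of the $\D^sX$ are free odd
generators of $\hA$ over $\A$. Define an odd derivation by
\[
Qu_{(s)}=\D^sX,\qquad Q\D^sX=0,\qquad Q\Xi=-\tfrac12[\Xi,\Xi].
\]
It commutes with $\D$, because $\Lambda$ is a derivation and hence
\[
Q\D\Xi=Q(X-\Lambda\Xi)=-[X,\Xi]+[\Lambda\Xi,\Xi]=-[\D\Xi,\Xi]=\D Q\Xi .
\]
The alternating form $\la[\cdot,\cdot],\cdot\ra$ is invariant under the skew
derivation $\Lambda$, so $\la[\Xi,\Xi],\Lambda\Xi\ra=0$. Therefore
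\[
Q\theta\cdot X=-\tfrac12\la[\Xi,\Xi],\D\Xi+\Lambda\Xi\ra
=-\tfrac16\D\la[\Xi,\Xi],\Xi\ra ,
\]
and Lemma~\ref{lem:Q}(b) applies.
\end{proof}

\begin{proof}[Proof of part 2]
Write the tail in reduced form and take $Q$ from Lemma~\ref{lem:Q}(a). It is a sum
of two derivations that raise the degree by $k$ and by $1$. On $u$ and $\theta$
this is clear. On $\varphi$ it follows from
$\D Q\varphi_\alpha=Q(S_\alpha\cdot\theta)$ and Lemma~\ref{lem:const}(b), which
also show that $Q\varphi_\alpha$ is quadratic in the odd variables. In particular,
$Q$ has degree $1$ modulo $m$.

\emph{Step 1: new generators.} Let
$\xi=(\xi^a)=(\varphi,\theta,\theta_{(1)},\dots,\theta_{(m)})$, and let the weight
$\wt a$ be the degree of $\xi^a$. Since $\D^sX=f\theta_{(k+s)}+\cdots$, the
$\xi^a$ and the components of the $\D^sX$ are free odd generators of $\hA$ over
$\A$. Give $\D^sX$ the weight $k+s$. An element of degree $d$ is then a sum of
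monomials in the new generators whose weights are at most $d$ and congruent to $d$
modulo $m$. As $Q^2=0$, we may write $\D^sX=\mathrm du_{(s)}$ and identify the
algebra generated by $\A$ and the $\D^sX$ with the differential forms on the jet
space, with $Q$ acting as $\mathrm d$.

The element $Q\xi^a$ is quadratic in the odd generators and has weight at most
$\wt a+k\leq2k-1$. Hence it contains no product of two differentials:
\[
Q\xi^a=-C^a_b\,\xi^b+(\text{terms quadratic in }\xi).
\]
Here $C^a_b$ is a one-form. If we count $\mathrm du_{(s)}$ with degree $s$, its
homogeneous components have degrees at most $\wt a-\wt b$, and congruent to this
number modulo $m$.

\emph{Step 2: the Lie algebra.} The part of $Q^2\xi=0$ that is quadratic in the
differentials reads $\mathrm dC+C\wedge C=0$. We claim that $\mathrm dG=GC$ has an
invertible solution with entries $G^a_b\in\A$ subject to the same restrictions on
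degrees as $C^a_b$.

The matrix $C$ is block triangular with respect to the weight. Its diagonal blocks
are flat connections on $M$, which we remove by a block diagonal gauge
transformation depending on $u$. After that we take identity diagonal blocks for
$G$, and find $G^a_b$ by descending induction on $\wt b$. At each stage $(GC)^a_b$
is known, and it is closed by flatness. Each of its homogeneous components has a
primitive of the same degree. This proves the claim.

Put $\Xi=G\xi$, and regard it as a vector $\Xi^aE_a$ in a real vector space $\h$
with basis $E_a$. Then $Q\Xi=-\frac12[\Xi,\Xi]$ for a skew bilinear operation with
coefficients in $\A$. The equation $Q^2\Xi=0$ says that these coefficients are
constant and satisfy the Jacobi identity. Give $E_a$ the degree
$1-\wt a\in\mathbb Z_m$. Since $\deg\Xi^a\equiv\wt a$ and $\deg Q\equiv1$, this is
a grading of the Lie algebra $\h$, with $\dim\h_j=n$ for $j\neq1$. Let
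$V\subset\h_1$ be spanned by the $n$ vectors $E_a$ of weight $m$.

\emph{Step 3: the derivation.} The derivatives $\D\xi^a$ are linear in $\xi$,
except for $\D\theta_{(m)}=f^{-1}X+\cdots$. Since $G$ is triangular,
\[
\D\Xi=-\Lambda\Xi+B,
\]
where $\Lambda$ is a matrix over $\A$, and $B$ is a $V$-valued one-form on $M$ that
is an isomorphism at each point. The identity $Q\D\Xi=\D Q\Xi$ becomes
\[
-(\mathrm d\Lambda)\Xi+\tfrac12\Lambda[\Xi,\Xi]+\mathrm dB
=[\Lambda\Xi,\Xi]-[B,\Xi].
\]
Separating the terms by the number of differentials, we see that $\Lambda$ is a
derivation, $\mathrm d\Lambda=\ad B$ and $\mathrm dB=0$.

So $B$ is the differential of a local diffeomorphism $M\to V$ that sends the given
point to $0$. From now on we use its components as the coordinates $u^i$. This
changes $\xi$ by a triangular transformation of the same type as $G$. Now $B=X$ and
$\Lambda=\omega+\ad u$ with a constant derivation $\omega$, so \eqref{lin} holds.
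As $\D$ has degree $1$ and the entries of $\Lambda$ have degree $0$, we have
$\Lambda\h_j\subset\h_{j+1}$.

\emph{Step 4: the scalar product.} Let $\theta',\varphi'$ be a second copy of
$\theta,\varphi$. All formulas in this step are linear in each copy, so we may
ignore parity. Since $\Pi_0$ is skew-adjoint, integration by parts gives
\[
\theta'\cdot X+X'\cdot\theta
=\D\big(b(\theta',\theta)+c^{\alpha\beta}\varphi'_\alpha\varphi_\beta\big).
\]
The form $b$ is symmetric and has components of degrees $m$ and $0$. Its terms of
highest order are $\sum_{s+t=m}(-1)^s\theta'_{(s)}\cdot f\theta_{(t)}$. Thus the
expression in parentheses is a non-degenerate symmetric bilinear form in $\xi'$,
$\xi$. We write it as $\la\Xi',\Xi\ra$, with a Gram matrix $H$ over $\A$. Inserting
\eqref{lin} and comparing coefficients, we find
\[
\la e_i,\Xi\ra=\theta_i,\qquad \D H=\Lambda^\top H+H\Lambda .
\]
By Lemma~\ref{lem:const}(a), $H$ is constant, and so $\Lambda(u)$ is skew. Counting
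degrees modulo $m$ gives $\la\h_i,\h_j\ra=0$ unless $i+j=2$. The $\theta_i$ involve
only the $\Xi^a$ of weight $0$, hence $V$ is isotropic.

\emph{Step 5: admissibility and minimality.} The components of \eqref{lin} give
\[
\D^k\theta=(-1)^m\psi_m\cdots\psi_1X+(\text{terms linear in }\Xi).
\]
Therefore $f^{-1}=(-1)^m\psi_m\cdots\psi_1$, which is the non-degeneracy condition
of Definition~\ref{def}. If $y\in\h'^\perp$, then $\D\la y,\Xi\ra=0$ by \eqref{lin}
and Lemma~\ref{lem:min}. Hence $y=0$ by Lemma~\ref{lem:const}(b), and $\h'=\h$.

The elements $z\in\h$ for which $\ad z$ is skew form a subspace that contains $V$.
It is stable under $\Lambda$, because $\ad(\Lambda z)=[\Lambda,\ad z]$. So it is all
of $\h$, and the form is invariant.

\emph{Step 6: the operators.} By Proposition~\ref{prop:lin}, $X$ is obtained by
applying the sum of the operators \eqref{RP} to $\theta$, with certain primitives
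$\tilde\varphi_\alpha\in\hA$ of $(w_\alpha)_x\cdot\theta$. These primitives are
linear in $\xi$, and $\D\tilde\varphi_\alpha$ contains neither $\varphi$ nor
derivatives of $\theta$. Hence $\tilde\varphi_\alpha=a^\beta_\alpha\varphi_\beta$
and $(w_\alpha)_x=a_\alpha^\beta S_\beta$ with constant $a^\beta_\alpha$. Comparing
with $X=\Pi\theta$, we see that the local parts and the tails coincide. Separating
the degrees $k$ and $1$ gives \eqref{RP}.
\end{proof}

\begin{proof}[Proof of part 3]
Let two minimal quadruples give the same pair, in coordinates $u$ and $\tilde u$
with the same origin. By Lemma~\ref{lem:min} both tails are reduced, so they define
the same algebra $\hA$. The components of $\Xi$, as well as those of $\tilde\Xi$,
form a basis of the $\A$-module spanned by $\xi$. Thus $\tilde\Xi=G\Xi$ with $G$
invertible over $\A$, and \eqref{lin} gives
\[
\D G=G\Lambda-\tilde\Lambda G,\qquad GX=\tilde X .
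\]
By Lemma~\ref{lem:const}(a), $G$ is constant. Hence $GV=\tilde V$, $\tilde u=Gu$ and
$G\Lambda(u)=\tilde\Lambda(Gu)G$.

Consider the elements $z\in\h$ with $G(\ad z)G^{-1}=\ad Gz$ and
$\la Gz,G\,\cdot\ra=\la z,\cdot\ra$. They form a subspace that is stable under
$\Lambda$. It contains $V$, the second condition being the transformation rule of
$\theta$. So this subspace is $\h$. Finally, $G$ is graded, since $\h$ is generated
from $V$ by operators of degree one.
\end{proof}

\subsection{The structure of \texorpdfstring{$g$}{g}}

\begin{corollary}[Structure Formula in every order]\label{cor:structure}
For a compatible pair of any order $k\geq3$, the formulas \eqref{SF} and
\eqref{coef} hold, with $(\psi^\gamma_i)=\psi_1$ and with the affine functions
$Z^j=-\Lambda e^j$, $Z_\alpha=\Lambda n_\alpha$. The matrix $\psi_1g\psi_1^\top$ is
at most quadratic in $u$. The systems $u_t=(w_y)_x$, $y\in\h_1$, commute pairwise
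and preserve both $P$ and $R$.
\end{corollary}
\begin{proof}
The first two claims follow from \eqref{RP} and \eqref{coef}. Let $W_y$ be the
Jacobian matrix of $w_y$, and put $\kappa_y=y-w_y$, so that $\Lambda\kappa_y=0$. The
kernel of $\Lambda(u)$ is a subalgebra contained in $\h_1$, hence it is abelian.
Differentiating $\Lambda\kappa_y=0$ along $v\in V$ gives
$[v,\kappa_y]=\Lambda W_yv$. Since $\ad\kappa_y$ commutes with $\Lambda$,
\[
[\kappa_y,[\kappa_z,v]]=\Lambda^2W_yW_zv .
\]
The left-hand side is symmetric in $y$, $z$, and $\Lambda^2$ is injective on $V$.
Thus $W_yW_z=W_zW_y$, and the systems commute.

Take $Q$ as in the proof of part~1. Define an odd $\A$-linear derivation by
$\iota\Xi=-\kappa_y$ and $\iota\D^sX=\D^{s+1}w_y$. It commutes with $\D$ by
\eqref{lin}. The derivation $\p_t=Q\iota+\iota Q$ satisfies
\[
\p_tu=(w_y)_x,\qquad
\p_t\theta_i=\la[e_i,\kappa_y],\Xi\ra=(W_y^\top\D\theta)_i,\qquad
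\p_tX=\D(W_yX).
\]
So $\Pi$ intertwines the adjoint linearisation of the system with its
linearisation, which means that the system preserves $\Pi$. By homogeneity it
preserves $P$ and $R$ separately.
\end{proof}

\section{Operators of order at least four}\label{sec:rigid}

\subsection{Solvability and the spectrum}

\begin{lemma}\label{lem:J}
For the pair \eqref{RP}, $gf^{-1}=(-1)^k\psi_1^{-1}\,\Lambda^m|_{\h_2}\,\psi_1$.
\end{lemma}
\begin{proof}
We have $g=-\sum_aw_{y_a}w_{y^a}^\top$. By \eqref{adj},
$g\psi_mz=-\psi_1^{-1}\Lambda^2z$ for $z\in\h_m$. It remains to use
$f^{-1}=(-1)^m\psi_m\cdots\psi_1$.
\end{proof}

The algebra $\h$ depends on both operators, but the maps $\psi_j$ do not.

\begin{lemma}\label{lem:fact}
The operator $R$ determines the coordinates $u$ in \eqref{RP} up to an affine
change. It determines each $\psi_j$ up to multiplication by constant invertible
matrices on both sides.
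\end{lemma}
\begin{proof}
Put $\chi_k=\theta$ and $\chi_j=-\psi_j^{-1}\D\chi_{j+1}$ for $j=m,\dots,1$. The
components of $\chi=(\chi_1,\dots,\chi_k)$ form a basis of the $\A$-module spanned
by $\theta,\dots,\theta_{(m)}$. They satisfy
\[
\D\chi+K(u)\chi=(R\theta,0,\dots,0),
\]
where the only non-zero blocks of $K$ are $K_{j+1,j}=\psi_j$. A second
factorisation of $R$, in coordinates $\tilde u$, gives $\tilde\chi=G\chi$, where
the block $G_{ij}$ is homogeneous of degree $j-i$. Comparing the two systems, we get
$\D G=GK-\tilde KG$ and $G_{11}=\p\tilde u/\p u$. By Lemma~\ref{lem:const}(a), $G$
is constant, hence block diagonal, and
$\tilde\psi_j=G_{j+1,j+1}\psi_jG_{jj}^{-1}$.
\end{proof}

In particular, the polynomial $\Delta(u)=\det\psi_2$ is determined by $R$ up to a
non-zero constant factor.

\begin{theorem}[Rigidity]\label{th:rigid}
Let $(P,R)$ be a compatible pair of order $k\geq4$, written in the form \eqref{RP}.
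\begin{enumerate}
\item The Lie algebra $\h$ is solvable.
\item The eigenvalues of $gf^{-1}$ are $\ell_1(u)^{k-1},\dots,\ell_n(u)^{k-1}$,
  where the $\ell_i$ are affine functions with complex coefficients.
\item There is a constant $\varkappa$ such that
  \begin{equation}\label{det}
  \det g=\varkappa\,\Delta^{k-1}\det f .
  \end{equation}
  If $\varkappa\neq0$, then $\Delta$ is proportional to $\ell_1\cdots\ell_n$.
\end{enumerate}
\end{theorem}
\begin{proof}
Let $\g$ be the complexification of $\mathbb R\omega\ltimes\h$, with $\omega$ in
degree $1$, and let $q=\omega+u\in\g_1$ with $u\in M$. Since
$\psi_1,\dots,\psi_{m-1}$ are invertible,
\begin{equation}\label{onto}
\g_j=[q,\g_{j-1}]\qquad\text{for all }j\neq1 .
\end{equation}
Let $\sigma$ be the automorphism that acts on $\g_j$ as $\zeta^j$, where
$\zeta=e^{2\pi i/m}$.

1. The radical of $\g$ is stable under $\sigma$, so the semisimple quotient $\fs$ is
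graded. Its Killing form $(\,,)$ is invariant under $\sigma$, and therefore pairs
$\fs_1$ with $\fs_{-1}$. Let $\bar q\in\fs_1$ be the image of $q$. Since $m\geq3$,
we have $-1\neq1$ in $\mathbb Z_m$, and \eqref{onto} gives
\[
(\bar q,\fs_{-1})=(\bar q,[\bar q,\fs_{-2}])=0 .
\]
Hence $\bar q=0$. By \eqref{onto} again, $\fs=\fs_1$. Then
$[\fs,\fs]\subset\fs_2=0$, so $\fs=0$. Thus $\g$ and $\h$ are solvable.

2. Take a maximal chain of graded $\g$-submodules of $\h\otimes\mathbb C$, and let
$U$ be one of its successive quotients. By Lie's theorem the graded ideal $[\g,\g]$
acts nilpotently. The vectors of $U$ that it kills form a non-zero graded submodule,
so it kills $U$. By \eqref{onto} it contains every $\g_j$ with $j\neq1$. Therefore
only $\g_1$ acts on $U$, and it does so by commuting operators.

Let $v=\sum v_j$ be a common eigenvector, with eigenvalue $\mu\in\g_1^*$. Then
$z\,v_j=\mu(z)v_{j+1}$ for $z\in\g_1$. If $\mu=0$, the module $U$ is trivial and
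one-dimensional. Otherwise the $v_j$ form a basis of $U$, and
\[
\Lambda(u)v_j=\ell(u)v_{j+1},\qquad \ell(u)=\mu(\omega+u).
\]
So, in a basis adapted to the chain, $\Lambda^m|_{\h_2}$ is triangular. Its diagonal
entries are $m$-th powers of affine functions, which are zero for the trivial
quotients. We conclude by Lemma~\ref{lem:J}, absorbing the sign $(-1)^k$ into these
functions.

3. If $\det g$ vanishes identically, take $\varkappa=0$. Otherwise $\Lambda^m$ is
invertible on $\h_2$ at some point. At that point it is invertible on all of
$\h_2,\dots,\h_m$, since these restrictions are conjugate by the $\psi_j$. Hence
trivial quotients occur only in degree $1$, and there are exactly $n$ non-trivial
ones. As $m\geq3$, neither $2$ nor $3$ equals $1$ in $\mathbb Z_m$. In the adapted
bases, $\psi_2\colon\h_2\to\h_3$ is therefore triangular, with diagonal entries
proportional to $\ell_1,\dots,\ell_n$. This gives
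$\Delta=\mathrm{const}\cdot\ell_1\cdots\ell_n$, and \eqref{det} follows.
\end{proof}

Thus an operator $R$ of order $k\geq4$ can admit a compatible $P$ with $\det g\neq0$
only if $\Delta$ splits into affine factors over $\mathbb C$. In that case $R$
prescribes the eigenvalues of $gf^{-1}$ up to constant factors.

\begin{corollary}\label{cor:trio}
Let $R$ have order $k\geq4$. Let $P_1$, $P_2$ be Hamiltonian operators of the form
\eqref{P}, each compatible with $R$, and let $\det g_2\neq0$. Then
$\det g_1/\det g_2$ is constant. If $P_1$ and $P_2$ are also compatible with each
other, all eigenvalues of $g_1g_2^{-1}$ are constant.
\end{corollary}
\begin{proof}
By Lemma~\ref{lem:fact}, near each point \eqref{det} holds for $g_1$ and $g_2$ in
the same coordinates and with the same $\Delta$. This proves the first claim. For
the second, apply the first to $P_1-\lambda P_2$ and $P_2$, for every real
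$\lambda$.
\end{proof}

\subsection{Normal forms}

We start with a construction. Let $\n=\bigoplus_{j\in\mathbb Z_m}\n_j$ be a graded
Lie algebra with $\dim\n_j=n$ for all $j$, and with an invariant form as in
Definition~\ref{def}. Let
\[
\p(u)=\p_0+\p'(u),\qquad u\in\n_1,
\]
be an affine family of pairwise commuting skew derivations of degree one, with $\p'$
linear and $\p_0$ invertible. Put
\[
N_j(u)=(\p(u)+\ad u)|_{\n_j},\qquad \psi(u)v=N_1(u)v-\p'(v)u\quad(v\in\n_1).
\]
We identify $\n_1$ with its dual, denote adjoint maps by a star, and set
\begin{equation}\label{normal}
\begin{split}
R&=(-1)^k\,\D\psi^{-1}\,\D N_2^{-1}\cdots\D N_{m-1}^{-1}\,\D(\psi^*)^{-1}\D,\\
P&=-\D\psi^{-1}N_1\D^{-1}N_1^*(\psi^*)^{-1}\D .
\end{split}
\end{equation}

\begin{theorem}[Normal form]\label{th:normal}
For every $k\geq3$, \eqref{normal} is a compatible pair near $u=0$. Conversely, let
$k\geq4$, and let $gf^{-1}$ have simple non-zero eigenvalues at a point. Then near
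this point the pair has the form \eqref{normal}, with $\n$ nilpotent.
\end{theorem}
\begin{proof}
We use the double extension of Medina and Revoy \cite{MR}. Let $\fa$ be a copy of the
vector space $\n_1$. Put $\h=\fa\oplus\n\oplus\fa^*$, with $\fa$ and $\fa^*$ in
degree $1$, and extend the form by their natural pairing. The non-zero brackets are
\[
[a,y]=\p'(a)y,\qquad [y,z]=[y,z]_\n+\la\p'(\cdot)y,z\ra,\qquad a\in\fa,\quad
y,z\in\n .
\]
The Jacobi identity holds because the $\p'(a)$ are commuting skew derivations. Let
$\omega$ be $\p_0$ on $\n$ and zero on $\fa\oplus\fa^*$. The subspace
$V=\{(v,v,-\frac12\la v,\cdot\ra)\mid v\in\n_1\}$ is isotropic. We find
\begin{equation}\label{psis}
\psi_1=\psi,\qquad\psi_j=N_j\quad(2\leq j<m),\qquad\psi_m=-\psi^*,\qquad
w_y=\psi^{-1}N_1y\quad(y\in\n_1),
\end{equation}
and $w_y=0$ for $y\in\fa^*$. So the quadruple is admissible, and \eqref{RP} becomes
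\eqref{normal}.

Conversely, take the quadruple given by Theorem~\ref{th:main} at the given point. By
Lemma~\ref{lem:J}, $\omega^m$ is invertible on $\h_2$. Hence $\h=\fa\oplus\n$
orthogonally, where now
\[
\fa=\ker\omega\subset\h_1,\qquad\n=\omega\h,\qquad \dim\n_j=n .
\]
The subalgebra $\fa$ is abelian, since it lies in degree $1$. The characteristic
polynomial of $\omega|_\n$ is $\det(\lambda^m-\omega^m|_{\h_2})$, so its roots are
simple. For $a\in\fa$ the operator $\rho(a)=\ad a|_\n$ commutes with $\omega$, and is
therefore diagonalisable over $\mathbb C$.

For $y,z\in\n$, let $[y,z]_\fa$ be the component of $[y,z]$ in $\fa$. It lies in
$[\g,\g]$, because $\n=[\omega,\n]$. Since $\g$ is solvable, $\rho([y,z]_\fa)$ is
nilpotent. Being diagonalisable, it vanishes:
\begin{equation}\label{central}
\rho([y,z]_\fa)=0 .
\end{equation}
So these components are central in $\h$, and the projection of the bracket makes $\n$
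a graded Lie algebra with an invariant form. The operators $\omega$ and $\rho(a)$ are
commuting skew derivations of it. A finite-dimensional Lie algebra with an invertible
derivation is nilpotent in characteristic zero \cite{Jac}, so $\n$ is nilpotent.

As $V\cap\fa=0$, we have $V=\{v+s(v)\mid v\in\n_1\}$ for a linear map
$s\colon\n_1\to\fa$. With $\p_0=\omega$ and $\p'(v)=\rho(s(v))$, the formulas
\eqref{psis} hold again. For $a\in\fa$ we have $w_a=-\psi^{-1}\rho(a)u$. Let $a_i$,
$a^i$ be dual bases of $\fa$. By \eqref{central},
\[
\sum_i\la\rho(a_i)y,z\ra\,\rho(a^i)=\rho([y,z]_\fa)=0\qquad\text{for all }y,z\in\n .
\]
Hence $\sum_i\rho(a_i)\otimes\rho(a^i)=0$. So $\fa$ does not contribute to $P$ in
\eqref{RP}, and we obtain \eqref{normal}.
\end{proof}

Suppose that $gf^{-1}$ has simple non-zero eigenvalues at a point. We call the pair
\emph{non-resonant} there if no three $(k-1)$-th roots of these eigenvalues add up to
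zero, unless all three are roots of the same eigenvalue.

\begin{corollary}\label{cor:nonres}
Let $L(u)=1+L'(u)$, with $L'$ linear, be a family of pairwise commuting $n\times n$
matrices. Let $\gamma$, $\eta$ be constant invertible matrices with
\[
\gamma^\top=\gamma,\qquad\eta^\top=(-1)^{k-1}\eta,\qquad L\gamma=\gamma L^\top,\qquad
L\eta=\eta L^\top ,
\]
and put $\Psi(u)v=L(u)v-L'(v)u$. For every $k\geq3$ the operators
\begin{equation}\label{explicit}
R=\D\Psi^{-1}(\D L^{-1})^{k-3}\D\,\eta\,\Psi^{-\top}\D,\qquad
P=\D\Psi^{-1}L\,\D^{-1}\gamma L^\top\Psi^{-\top}\D
\end{equation}
form a compatible pair, with $gf^{-1}=\Psi^{-1}L^{k-1}\gamma\eta^{-1}\Psi$. For
$k\geq4$, every non-resonant pair is locally of this form.
\end{corollary}
\begin{proof}
First we show that \eqref{explicit} is the case of abelian $\n$ in \eqref{normal}.
Given an abelian $\n$, put
\[
L=\p_0^{-1}\p(u)|_{\n_1},\qquad E=\p_0^m|_{\n_1},\qquad
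\gamma=-(\text{Gram matrix of }\n_1)^{-1},\qquad\eta=(-1)^kE^{-1}\gamma .
\]
Then $L^*=L$, $E^*=(-1)^mE$ and $[L,E]=0$, which are the stated conditions. Moreover
$\psi=\p_0\Psi$. Since $\p_0$ commutes with $\p(u)$, the $m$ factors $\p_0^{-1}$ in
$R$ combine into $E^{-1}$, and \eqref{normal} becomes \eqref{explicit}.

Given $L$, $\gamma$, $\eta$, put $E=(-1)^k\gamma\eta^{-1}$ and
$\n=\mathbb R^n[t]/(t^m-E)$, with $t^av$ in degree $a+1$. Define
\[
\la t^av,t^bv'\ra=-(-1)^a\,v\cdot\gamma^{-1}E^{(a+b)/m}v'
\]
if $m$ divides $a+b$, and zero otherwise. Together with $\p(u)=tL(u)$, this gives
abelian data that return $L$, $\gamma$, $\eta$.

It remains to show that $\n$ is abelian for a non-resonant pair. The alternating form
$\Omega=\la[\cdot,\cdot],\cdot\ra$ on $\n\otimes\mathbb C$ is invariant under
$\omega$. So it can be non-zero on three eigenvectors only if their eigenvalues add
up to zero. By non-resonance, these eigenvalues are then $m$-th roots of the same
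number. Having equal moduli, they differ by cube roots of unity, and $3$ divides $m$.

With $\sigma$ as in the proof of Theorem~\ref{th:rigid}, put $\tau=\sigma^{m/3}$. The
three eigenvectors are proportional to $y$, $\tau y$, $\tau^2y$ for some $y$, and
$\tau^3=1$. Since $\sigma$ multiplies $\Omega$ by $\zeta^2$,
\[
\Omega(y,\tau y,\tau^2y)=\Omega(\tau y,\tau^2y,y)
=\zeta^{2m/3}\,\Omega(y,\tau y,\tau^2y).
\]
As $\zeta^{2m/3}\neq1$, this value vanishes. Thus $\Omega=0$.
\end{proof}

\section{Examples}\label{sec:ex}

\subsection{Structures of KdV-type}

\paragraph{Order three.}
For $k=3$ the matrix $\psi_1$ is the matrix $\psi$ of \cite{LOV1}. Its linear part is
the bracket $V\times V\to\h_2$, and its constant part is $\omega|_V$. Let $\phi$ be
minus the restriction of the form to $\h_2$. Then
$(f^{-1})_{ij}=\phi_{\beta\gamma}\psi^\beta_i\psi^\gamma_j$, which is the
factorisation of the Monge metric used in \cite{FPV,LOV1}.

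\paragraph{The KdV equation.}
Take $\h=\mathfrak{sl}_2$ with its standard basis $e,h,e_-$ and the trace form. Let
$\h_2=\mathbb Rh$, let $\h_1$ be spanned by $e$ and $e_-$, and put $V=\mathbb Re$,
$\omega=\ad e_-$. Then $\psi_1e=-h$, $\psi_2h=2$ and $w_{e_-}=-u$, so
\[
R=-\tfrac12\D^3,\qquad P=\D u+u\D,\qquad gf^{-1}=-4u .
\]
The algebra is simple, and $-4u$ is not the square of an affine function. Both
operators are compatible with $\D$, and the pencil $P-\lambda\D$ has the non-constant
eigenvalue $2u$. Hence all three parts of Theorem~\ref{th:rigid}, as well as
Corollary~\ref{cor:trio}, fail for $k=3$.

\subsection{Structures of WDVV-type}

\paragraph{Odd order, arbitrary affine functions.}
Let $k$ be odd, and let $\ell_1,\dots,\ell_n$ be any real affine functions with
$\ell_i(0)=1$. In \eqref{explicit} take $L=\operatorname{diag}(\ell_i)$ and diagonal
matrices $\gamma$, $\eta$. Then
\[
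\Psi^i_j=\ell_i\delta^i_j-u^i\ell_{i,j}\qquad(\text{no summation}),
\]
and the eigenvalues of $gf^{-1}$ are $(\gamma_i/\eta_i)\ell_i^{k-1}$. So these affine
functions are not subject to any constraint. In the coordinates $v^i=u^i/\ell_i$ both
leading coefficients are diagonal:
\[
g^{ii}=\gamma_i\ell_i^{-2},\qquad f^{ii}=\eta_i\ell_i^{-k-1}.
\]

For odd $k\geq5$ this family contains all non-resonant pairs with real eigenvalues.
Indeed, in Corollary~\ref{cor:nonres} the matrix $\gamma\eta^{-1}$ then has real
simple spectrum, commutes with $L$, and is self-adjoint for both $\gamma$ and $\eta$.
Hence $L$, $\gamma$, $\eta$ are diagonal in its eigenbasis.

For $n=1$ and $\ell=1+u$ we obtain, up to constant factors,
\[
R=\D^2(\ell^{-1}\D)^{k-3}\D,\qquad P=\D\ell\,\D^{-1}\ell\,\D .
\]
Here $R$ is the operator $H^{(k,0)}$ of De Sole, Kac and Wakimoto \cite{DKW}, written
in the variable $\ell$.

\paragraph{A resonant pair.}
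Let $\mathfrak m$ be the six-dimensional Lie algebra with basis $y_i,z_i$, $i=1,2,3$.
Its non-zero brackets are $[y_1,y_2]=z_3$ and their cyclic permutations, and its
invariant form is $(y_i,z_j)=\delta_{ij}$, $(y_i,y_j)=(z_i,z_j)=0$. For non-zero
numbers $a_i$ with $a_1+a_2+a_3=0$, the map $\p y_i=a_iy_i$, $\p z_i=-a_iz_i$ is an
invertible skew derivation.

Take $\n=\mathfrak m[t]/(t^m-1)$, graded by the powers of $t$, with
$\la yt^i,zt^j\ra=(y,z)$ if $i+j=2$ in $\mathbb Z_m$, and zero otherwise. Let
$\p_0=t\p$ and $\p'=0$. With $N=\p+\ad u$, the formula \eqref{normal} gives
\[
P=-\D,\qquad R=(-1)^{k-1}(\D N^{-1})^{k-1}\D .
\]
Thus $R$ belongs to the hierarchy generated by the classical compatible operators
$\D$ and $N$. For even $k$ and distinct $|a_i|$, the eigenvalues $\pm a_i^{k-1}$ of
$gf^{-1}$ are simple.

For such values this pair is not of the form \eqref{explicit}. Indeed, in that form
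$L(u)$ would be diagonalisable, because it commutes with $\gamma\eta^{-1}$. By
Lemma~\ref{lem:fact} it would also be conjugate to
$\psi_2(0)^{-1}\psi_2(u)=1+\p^{-1}\ad u$, which is unipotent and in general different
from the identity. So non-resonance cannot be dropped from
Corollary~\ref{cor:nonres}.

\section*{Discussion}

The difference between $k=3$ and $k\geq4$ has a single source: $1=-1$ in
$\mathbb Z_{k-1}$ holds for $k=3$ and fails for larger $k$. In the first case $\h$ can
have a semisimple quotient, as it does for KdV. In the second case it cannot.
Consequently, a search for pairs of KdV-type with non-constant eigenvalues can be
restricted to the orders two and three, for which minimal sets of conditions are given
in \cite{LOV2}.

We have assumed that $R$ is local and that $f$ is non-degenerate, and our results say
nothing about operators that violate either assumption. For resonant pairs,
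Theorem~\ref{th:normal} reduces the classification to that of graded nilpotent Lie
algebras with an invariant form and commuting derivations, which we have not attempted.
When $gf^{-1}$ has multiple or zero eigenvalues, Theorems~\ref{th:main}
and~\ref{th:rigid} still apply, but we have no normal form beyond \eqref{RP}.

\section{Appendix}

\begin{proof}[Proof of Lemma~\ref{lem:Q}]
At first we regard the $\varphi_\alpha$ and all their derivatives as free variables.
Adjoin further free differential variables $\delta u$, $\delta\theta$,
$\delta\varphi$, with the same parities as $u$, $\theta$, $\varphi$, and let $\delta$
be the corresponding even derivation. Then
\begin{equation}\label{A1}
\delta\mathcal S\simeq\delta\theta\cdot X+\delta u\cdot Y
+c^{\alpha\beta}(S_\alpha\cdot\theta)\,\delta\varphi_\beta .
\end{equation}
Let $Q_0$ be the odd derivation commuting with $\D$ such that $Q_0u=X$ and
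$Q_0\theta=Y$, and which kills $\varphi$ and the $\delta$-variables. The variational
derivatives of $\delta\mathcal S$ with respect to $\theta$ and $u$ are $\delta X$ and
$\delta Y$. Hence $Q_0\delta\mathcal S\simeq Y\cdot\delta X+X\cdot\delta Y=\delta T$,
and \eqref{A1} gives
\begin{equation}\label{A2}
\delta T\simeq-\delta\theta\cdot Q_0X+\delta u\cdot Q_0Y
+c^{\alpha\beta}Q_0(S_\alpha\cdot\theta)\,\delta\varphi_\beta .
\end{equation}
Now impose the relations $\D\varphi_\alpha=S_\alpha\cdot\theta$ and
$\D\delta\varphi_\alpha=\delta(S_\alpha\cdot\theta)$. The resulting algebra is freely
generated over $\hA$ by $\delta\varphi$, $\delta u_{(s)}$, $\delta\theta_{(s)}$. The
derivation $\delta$ is well defined on $\hA$, and \eqref{A1}, \eqref{A2} remain valid.

(a) If $T\simeq0$, the right-hand side of \eqref{A2} equals $\D F$, with $F$ linear in
the $\delta$-variables. Write the coefficient of $\delta\varphi_\beta$ in $F$ as
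$c^{\alpha\beta}H_\alpha$, with $H_\alpha\in\hA$ even. Comparing the coefficients of
$\delta\varphi$ gives $\D H_\alpha=Q_0(S_\alpha\cdot\theta)$. Therefore
\[
Qu=X,\qquad Q\theta=Y,\qquad Q\varphi_\alpha=H_\alpha
\]
defines an odd derivation of $\hA$ that commutes with $\D$.

Subtract $\D(c^{\alpha\beta}H_\alpha\delta\varphi_\beta)$ from \eqref{A2}. This
replaces its last term by $-c^{\alpha\beta}H_\alpha\,\delta(S_\beta\cdot\theta)$. After
integration by parts, this term supplies exactly the contributions of $Q\varphi$ to
$-\delta\theta\cdot QX$ and $\delta u\cdot QY$. Thus
\[
-\delta\theta\cdot QX+\delta u\cdot QY=\D F',
\]
where $F'$ is linear in the $\delta u_{(s)}$, $\delta\theta_{(s)}$. The left-hand side
contains no derivatives of $\delta u$, $\delta\theta$, so $F'=0$. Hence $Q^2u=QX=0$ and
$Q^2\theta=QY=0$. Finally, $\D Q^2\varphi_\alpha=Q^2(S_\alpha\cdot\theta)=0$. Since
$Q^2\varphi_\alpha$ is odd, it vanishes by Lemma~\ref{lem:const}(b).

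(b) We have $\frac12\theta\cdot X=\mathcal S-\frac12c^{\alpha\beta}
(\D\varphi_\alpha)\varphi_\beta$. The variation of the last summand cancels the last
term of \eqref{A1} modulo total derivatives, so
\[
\delta\big(\tfrac12\theta\cdot X\big)\simeq\delta\theta\cdot X+\delta u\cdot Y .
\]
Since $Q$ commutes with $\D$, we may substitute $\delta=\varepsilon Q$ with an odd
constant $\varepsilon$. Using $Qu=X$ and $QX=0$, we get
$\frac12Q\theta\cdot X\simeq Q\theta\cdot X+T$. Hence
$T\simeq-\frac12Q\theta\cdot X\simeq0$.
\end{proof}

\end{document}
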